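\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{The Cop Numbers of the Powers of a Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the accelerated game of cops and robber, every player may traverse up to $s$ edges in one move. The number $c_s(G)$ of cops needed to win on a graph $G$ equals the cop number of the power $G^s$. Kinnersley and Townsend conjectured that $c_s(G)$ is non-increasing in $s$. We disprove this conjecture, and we determine all the sequences that occur. A function $f$ has the form $s\mapsto c_s(G)$ for a finite connected graph $G$ if and only if it is eventually equal to $1$ and satisfies $f(t)\le f(s)$ whenever $s$ divides $t$. In particular, the exponents $s$ for which $G^s$ is cop-win can form any cofinite set closed under taking multiples. Finally, we show that there are $n$-vertex graphs whose square is cop-win and whose cube has cop number $\Omega(n^{1/4})$.
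\end{abstract}

\section{Introduction}

The \emph{cop number} $c(G)$ of a graph $G$ is the least number of cops that can catch a robber on $G$, when the two sides move alternately and every player traverses at most one edge per move. Graphs with $c(G)=1$ are called \emph{cop-win}. They were characterised by Nowakowski and Winkler~\cite{NW} and by Quilliot~\cite{Q} as the dismantlable graphs. The cop number itself was introduced by Aigner and Fromme~\cite{AF}, who showed that three cops suffice on every connected planar graph, whereas on a graph of girth at least five the cop number is at least the minimum degree.

It is natural to let the players move faster. Fomin et al.~\cite{FGKNS} studied the game against a fast robber, and Chalopin et al.~\cite{CCNV} characterised, for any two given speeds, the graphs on which one cop wins. Kinnersley and Townsend~\cite{KT} considered the \emph{accelerated game}, in which the cops and the robber have the same speed $s$. We write $c_s(G)$ for the number of cops needed in this game. It is equal to $c(G^s)$, where $G^s$ is the $s$th power of $G$.

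Raising the common speed appears to favour the cops, because they see more of the robber's walk before they have to answer. Indeed, $c_t(G)\le c_s(G)$ whenever $t$ is a multiple of $s$, and one cop suffices once the speed reaches the diameter. Kinnersley and Townsend~\cite{KT} conjectured that every graph $G$ satisfies
\begin{equation}\label{eq:conj}
c_1(G)\ge c_2(G)\ge c_3(G)\ge\cdots.
\end{equation}
For one cop, this would say that if $G^s$ is cop-win, then so is $G^{s+1}$. Statements of this kind are known for two subclasses of the cop-win graphs. If $G^s$ is an interval graph, then so is $G^{s+1}$~\cite{R}, and if $G^s$ is chordal, then so is $G^{s+2}$~\cite{D}.

In this paper we show that \eqref{eq:conj} is false. In fact, the two elementary restrictions mentioned above are the only ones.

\begin{theorem}\label{thm:main}
Let $f\colon\N\to\N$, where $\N=\{1,2,\ldots\}$. There is a finite connected graph $G$ with $c_s(G)=f(s)$ for all $s\in\N$ if and only if
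\begin{enumerate}
\item[\textup{(i)}] $f(s)=1$ for all but finitely many $s$, and
\item[\textup{(ii)}] $f(t)\le f(s)$ whenever $s$ divides $t$.
\end{enumerate}
\end{theorem}

Hence every inequality in \eqref{eq:conj} except the first can fail by an arbitrarily large amount. We also show that the gap can be polynomial in the number of vertices.

Our graphs are induced subgraphs of strong products of paths. In a full product one cop wins by approaching the robber in all coordinates at once, an observation that goes back to~\cite{NW}. We keep enough vertices for this strategy to work, except when the robber ends a move on one of certain special vertices. There he gains a lead of one step, which he can keep only by running at full speed. To survive he must therefore land exactly on the next special vertex, and this is where divisibility enters. The lower bound adapts the minimum degree argument of Aigner and Fromme~\cite{AF}.

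\section{Preliminaries}

\subparagraph*{Notation.}
All graphs are finite, simple and undirected. We write $N_G(v)$ and $N_G[v]$ for the open and the closed neighbourhood of a vertex $v$. A \emph{lazy walk of length $s$} is a sequence $x_0,\ldots,x_s$ of vertices in which consecutive terms are equal or adjacent. Such a walk from $x$ to $y$ exists if and only if $\dist(x,y)\le s$. The power $G^s$ has vertex set $V(G)$, and two distinct vertices are adjacent in $G^s$ if their distance in $G$ is at most $s$.

A \emph{vector} on a set $V$ is a function from $V$ to the non-negative integers. Its \emph{support} is the set of coordinates on which it is non-zero. Vectors are compared coordinatewise, and $y+s$ denotes the vector obtained by adding the integer $s$ to every entry of $y$. We write $\zero$ for the zero vector, $\one_S$ for the indicator vector of $S\subseteq V$, and $\one_b$ for $\one_{\{b\}}$.

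\subparagraph*{The accelerated game.}
The \emph{speed-$s$ game} is played with perfect information on a connected graph $G$. The cops choose their initial vertices, which need not be distinct, and then the robber chooses his. The two sides then move alternately, starting with the cops. In a move, each player of the moving side goes to a vertex at distance at most $s$ from his current one. The cops win if after some move a cop and the robber occupy the same vertex. The least number of cops that have a winning strategy is $c_s(G)$. Thus $c_1(G)=c(G)$ and $c_s(G)=c(G^s)$.

One may additionally forbid the robber to pass through a vertex occupied by a cop. This does not change $c_s(G)$: such a move ends within distance $s$ of that cop, and so it loses anyway.

The following known fact (see~\cite{KT}) gives the necessity of the conditions in Theorem~\ref{thm:main}. We include its proof for completeness.

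\begin{lemma}\label{lem:necessary}
For every connected graph $G$, the function $s\mapsto c_s(G)$ satisfies \textup{(i)} and \textup{(ii)}.
\end{lemma}
\begin{proof}
If $s$ is at least the diameter of $G$, then one cop wins in his first move. This proves (i). As $G^{ms}=(G^s)^m$, for (ii) it suffices to show that $c_m(F)\le c(F)$ for every connected graph $F$.

The cops simulate a winning strategy for the speed-$1$ game on $F$, from which they take their initial positions and their first move. They regard each move of the robber as a lazy walk of length $m$, compute their $m$ successive answers to its steps, and perform these answers as one move. If a capture occurs in the simulation, then the capturing cop follows the remainder of the robber's walk instead. He traverses at most $m$ edges in total and ends on the robber's vertex.
\end{proof}

\subparagraph*{Regular graphs without short cycles.}
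We need the following standard graphs.

\begin{lemma}\label{lem:regular}
For every $d\ge 3$ there is a $d$-regular graph $H$ with $\Oof(d^2)$ vertices such that $|N_H[a]\cap N_H[b]|\le 2$ for all distinct $a,b\in V(H)$.
\end{lemma}
\begin{proof}
Choose a prime $p$ with $d\le p\le 2d$. The incidence graph of the projective plane of order $p$ is bipartite and $(p+1)$-regular, has $2(p^2+p+1)$ vertices, and has girth $6$. By Hall's theorem we can remove perfect matchings from it until it is $d$-regular. The last property holds in every graph of girth at least $5$.
\end{proof}

\section{Graphs with prescribed accelerated cop numbers}\label{sec:main}

Throughout this section we fix a function $f$ that satisfies (i) and (ii). Let
\[
\Lambda:=\{\ell\in\N : f(\ell)\ge 2\}.
\]
By (i) this set is finite. If it is empty, then the one-vertex graph realises $f$. We therefore assume that $\Lambda\neq\emptyset$, and we put $M:=\max\Lambda$.

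\subparagraph*{Construction.}
For each $\ell\in\Lambda$, let $H_\ell$ be the graph given by Lemma~\ref{lem:regular} for $d=3(f(\ell)-1)$. Let $H$ be the disjoint union of these graphs, and put $\ell(b):=\ell$ for $b\in V(H_\ell)$. For every $b\in V(H)$ we fix a partition of $N_H(b)$ into $f(\ell(b))-1$ sets of size three, which we call the \emph{triples of $b$}. A subset of $V(H)$ is \emph{small} if it is contained in a triple of some vertex, or in the vertex set of a path on three vertices in $H$.

The graph $G$ has two kinds of vertices, both of which are vectors on $V(H)$.
\begin{itemize}
\item A vector $x$ is an \emph{ordinary vertex} if its support is small, at most two of its entries are larger than $1$, and $x(b)\le\ell(b)$ for all $b\in V(H)$.
\item For every $b\in V(H)$ there is a \emph{special vertex}
\[
e_b:=(\ell(b)+1)\cdot\one_b+\one_{N_H(b)}.
\]
\end{itemize}
Two distinct vertices $x,y$ are adjacent in $G$ if $|x(a)-y(a)|\le 1$ for all $a\in V(H)$.

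No special vertex is ordinary. If $x$ is ordinary, then so is every vector $y\le x$. Hence every ordinary vertex is connected to $\zero$. Since $e_b$ is adjacent to the ordinary vertex $\ell(b)\cdot\one_b$, the graph $G$ is connected.

\subparagraph*{Analysis.}
The proof rests on three lemmas. The first one gives a strategy for the robber.

\begin{lemma}\label{lem:lower}
For every $s\in\N$ we have $c_s(G)\ge f(s)$.
\end{lemma}

The second lemma says that a cop who stands below the robber can approach him in all coordinates at once. The only exceptions are the entries equal to $1$ of a special vertex.

\begin{lemma}\label{lem:move}
Let $x,x'\in V(G)$ with $\dist(x,x')\le s$, and let $y\le x$ be an ordinary vertex.
\begin{enumerate}
\item[\textup{(a)}] If $x'\le y+s$, then $\dist(y,x')\le s$.
\item[\textup{(b)}] Otherwise there is an ordinary vertex $y'\le x'$ with $\dist(y,y')\le s$ such that
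\begin{equation}\label{eq:move}
y'(a)=\min\{x'(a),\,y(a)+s\}
\end{equation}
for every $a\in V(H)$, except possibly when $x'$ is special and $x'(a)=1$.
\end{enumerate}
\end{lemma}

This defines a strategy in the speed-$s$ game. Suppose that the robber is at $x$ and a cop is at an ordinary vertex $y\le x$. When the robber moves to $x'$, the cop catches him in case (a), and moves to $y'$ in case (b). In the latter case he can proceed in the same way in the next round. We say that such a cop \emph{chases} the robber.

We denote the initial position of the robber by $r_0$ and his position after his $j$th move by $r_j$. We call $j$ a \emph{special time} if $r_j$ is a special vertex. The third lemma shows that a single chasing cop leaves the robber very little freedom.

\begin{lemma}\label{lem:chase}
Consider an infinite play of the speed-$s$ game without capture, in which one of the cops starts at $\zero$, stays there in his first move, and chases the robber from then on. Then there are infinitely many special times. Moreover, if $i<j$ are consecutive special times with $j>M$, and $r_i=e_b$ and $r_j=e_a$, then
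\[
ab\in E(H)\qquad\text{and}\qquad \ell(b)=(j-i)\cdot s.
\]
\end{lemma}

We first derive the main theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:necessary} and~\ref{lem:lower}, it remains to show that $f(s)$ cops win the speed-$s$ game on $G$. All cops start at $\zero$. One of them plays as in Lemma~\ref{lem:chase}. The other $f(s)-1$ cops, the \emph{helpers}, wait for the first time $i>M$ at which $r_i=e_b$ for some $b$ such that $s$ divides $\ell(b)$.

By (ii) we have $f(\ell(b))\le f(s)$, so there are at least as many helpers as triples of $b$. In the answer to the robber's $i$th move, for each triple $S$ of $b$, one helper moves to $\one_S$. This vertex is ordinary, is adjacent to $\zero$, and satisfies $\one_S\le e_b$. From then on these helpers chase the robber as well.

Suppose that the robber is never caught. By Lemma~\ref{lem:chase}, the time $i$ exists. Let $j$ be the next special time. By the same lemma, $r_j=e_a$ for some $a\in N_H(b)$. Consider the helper whose triple contains $a$, and let $z_h$ be his position after he answers the robber's $h$th move. We have $z_i(a)=1=r_i(a)$. For $i<h<j$ the vertex $r_h$ is ordinary and $r_h(a)\le r_{h-1}(a)+s$. Hence \eqref{eq:move} and induction give $z_h(a)=r_h(a)$ for all $h$ with $i\le h<j$.

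It follows that $r_j(a)\le z_{j-1}(a)+s$. All other entries of $r_j=e_a$ are at most $1$, and so $r_j\le z_{j-1}+s$. By Lemma~\ref{lem:move}(a) this helper catches the robber, a contradiction.
\end{proof}

We now prove the three lemmas, starting with the lower bound.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $k:=f(s)$. We may assume that $k\ge2$, that is, $s\in\Lambda$. We show that the robber evades $k-1$ cops while ending all his moves on vertices $e_b$ with $b\in V(H_s)$.

Let $ab\in E(H_s)$. For $1\le i\le s-1$ the vector $w_i:=(s+1-i)\cdot\one_b+(1+i)\cdot\one_a$ is ordinary, and $e_b,w_1,\ldots,w_{s-1},e_a$ is a walk in $G$. (For $s=1$ this walk is a single edge.) So the robber can go from $e_b$ to $e_a$ in one move.

Say that a cop at a vertex $y$ \emph{marks} $a\in V(H_s)$ if $y(a)\ge1$. Since $e_a(a)=s+1$, a cop who does not mark $a$ is at distance more than $s$ from $e_a$.

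Let $b\in V(H_s)$ be such that no cop occupies $e_b$. A cop on an ordinary vertex marks at most three vertices. A cop on a special vertex $e_{b'}\neq e_b$ marks at most $|N_H[b]\cap N_H[b']|\le2$ vertices of $N_H[b]$. As $|N_H[b]|=3(k-1)+1$, some $a\in N_H[b]$ is marked by no cop.

Initially such a vertex $b$ exists, because $H_s$ has more than $k-1$ vertices. The robber starts on $e_a$ for an unmarked $a$. After the move of the cops, none of them occupies $e_a$. Hence there is an unmarked $a'\in N_H[a]$, and the robber moves to $e_{a'}$. He can continue in this way forever.
\end{proof}

For Lemma~\ref{lem:move} we need to know that a walk through a special vertex uses at most two of its many directions.

\begin{lemma}\label{lem:unique}
If $x\in N_G[e_b]$, then there is at most one $a\neq b$ with $x(a)\ge2$.
\end{lemma}
\begin{proof}
A special vertex has only one entry larger than $1$, so we may assume that $x$ is ordinary. Suppose that $a\neq b$ and $x(a)\ge2$. Then $e_b(a)\ge1$, so $a\in N_H(b)$ and $\ell(b)=\ell(a)\ge x(a)\ge2$. Therefore $x(b)\ge e_b(b)-1=\ell(b)\ge2$. As $x$ has at most two entries larger than $1$, the vertex $a$ is unique.
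\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:move}]
Let $x=x_0,x_1,\ldots,x_s=x'$ be a lazy walk in $G$. For $0\le i\le s$ we define a vector $u_i$ by
\[
u_i(a):=\min\{x_i(a),\ y(a)+i,\ \ell(a)\}.
\]
Then $u_0=y$ and $u_i\le x_i$. Moreover, $|u_i(a)-u_{i+1}(a)|\le1$ for all $a$ and all $i<s$, since each of the three terms changes by at most $1$.

The vectors $u_i$ need not be vertices of $G$, so we modify them. If $i=0$ or $x_i$ is ordinary, let $v_i:=u_i$. If $i\ge1$ and $x_i=e_b$, let $v_i$ be obtained from $u_i$ by \emph{erasing}, that is, setting to $0$, every coordinate $a\neq b$ such that $x_{i-1}(a)\le1$ and, provided that $i<s$, also $x_{i+1}(a)\le 1$. In all cases $v_i\le u_i\le x_i$.

\begin{claim}
The sequence $v_0,\ldots,v_s$ is a lazy walk in $G$ that consists of ordinary vertices.
\end{claim}
\begin{proof}
The vertex $v_0=y$ is ordinary, and if $x_i$ is ordinary, then so is $v_i\le x_i$. Suppose that $i\ge1$ and $x_i=e_b$. By Lemma~\ref{lem:unique}, applied to $x_{i-1}$ and (if $i<s$) to $x_{i+1}$, at most two coordinates other than $b$ are not erased. As $v_i\le e_b$, the support of $v_i$ is contained in a set formed by $b$ and two of its neighbours, and so it is small. Only the entry at $b$ can exceed $1$, and $v_i(a)\le u_i(a)\le\ell(a)$ for all $a$. Thus $v_i$ is ordinary.

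Now fix a coordinate $a$ and two consecutive indices $i,i'$. If $a$ is erased at neither of them, then $|v_i(a)-v_{i'}(a)|=|u_i(a)-u_{i'}(a)|\le1$. If $a$ is erased at one of them, say at $i$, then $v_i(a)=0$ and $v_{i'}(a)\le x_{i'}(a)\le1$.
\renewcommand{\qedsymbol}{$\dashv$}
\end{proof}

Suppose first that $x'$ is ordinary. Then $v_s(a)=\min\{x'(a),y(a)+s\}$ for all $a$. In case (a) we have $v_s=x'$, and in case (b) we take $y':=v_s$.

Suppose now that $x'=e_b$. The entries of $x'$ outside $b$ are at most $1$, so case (a) occurs if and only if $y(b)+s\ge\ell(b)+1$.

In case (a) we have $y(b)+s-1\ge\ell(b)$ and $x_{s-1}(b)\ge\ell(b)$, which gives $u_{s-1}(b)=\ell(b)$. The coordinate $b$ is not erased at $s-1$, because $x_s(b)\ge2$. Hence $v_{s-1}(b)=e_b(b)-1$. For $a\neq b$ we have
\[
e_b(a)-1\le 0\le v_{s-1}(a)\le x_{s-1}(a)\le e_b(a)+1.
\]
Thus $v_{s-1}$ is adjacent to $e_b$, and $\dist(y,x')\le s$.

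In case (b) we again take $y':=v_s$. As $y(b)+s\le\ell(b)$, we have $y'(b)=y(b)+s$, so \eqref{eq:move} holds for $a=b$. It also holds whenever $x'(a)=0$, since $y'\le x'$. All remaining coordinates satisfy $x'(a)=1$.
\end{proof}

It remains to describe the plays in which a chasing cop fails.

\begin{proof}[Proof of Lemma~\ref{lem:chase}]
Let $y_0:=\zero$, and for $j\ge1$ let $y_j$ be the position of the chasing cop after he answers the robber's $j$th move. Every $y_j$ is ordinary and satisfies $y_j\le r_j$. We say that a coordinate $a$ is \emph{ahead} at time $j\ge1$ if $r_j(a)>y_{j-1}(a)+s$. As there is no capture, at every time $j\ge1$ some coordinate is ahead. We use the following two observations.
\begin{enumerate}
\item[(A)] If $a$ is ahead at time $j$, then $r_j(a)\ge2$, and so \eqref{eq:move} gives $y_j(a)=y_{j-1}(a)+s$. Moreover, $y_{j-1}(a)<r_j(a)-s\le r_{j-1}(a)$.
\item[(B)] If $a$ is not ahead at time $j\ge1$ and $y_j(a)<r_j(a)$, then \eqref{eq:move} fails for $a$. Hence $r_j$ is special, $r_j(a)=1$ and $y_j(a)=0$.
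\end{enumerate}

\begin{claim}
Let $j>M$ and let $a$ be ahead at time $j$. Then there is a special time before $j$, and the last such time $i$ satisfies $i\ge j-M$. Furthermore, $r_i=e_b$ for a neighbour $b$ of $a$, and $r_j(a)=1+(j-i)s$.
\end{claim}
\begin{proof}
Let $i\ge0$ be minimal such that $a$ is ahead at all the times $i+1,\ldots,j$. By (A),
\[
(j-i)s=y_j(a)-y_i(a)\le\ell(a)\le M.
\]
Hence $i\ge j-M\ge1$, and by minimality $a$ is not ahead at time $i$. By (A), applied at time $i+1$, we have $y_i(a)<r_i(a)$. So (B) shows that $y_i(a)=0$, $r_i(a)=1$, and $r_i=e_b$ for some $b\in N_H(a)$.

For $i<h\le j$ we now have
\[
(h-i)s=y_{h-1}(a)+s<r_h(a)\le r_i(a)+(h-i)s=1+(h-i)s,
\]
and therefore $r_h(a)=1+(h-i)s$. If $i<h<j$, this gives $2\le r_h(a)<r_j(a)\le\ell(a)+1$. The entry of a special vertex at $a$ is $0$, $1$ or $\ell(a)+1$, so $r_h$ is ordinary. Thus $i$ is the last special time before $j$.
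\renewcommand{\qedsymbol}{$\dashv$}
\end{proof}

By the claim, for every $j>M$ there is a special time in $\{j-M,\ldots,j-1\}$. So there are infinitely many special times. Let $i<j$ be consecutive special times with $j>M$, and let $r_i=e_b$ and $r_j=e_a$. The only entry of $e_a$ larger than $1$ is the one at $a$, so by (A) the coordinate that is ahead at time $j$ is $a$. The claim yields $ab\in E(H)$ and $\ell(a)+1=1+(j-i)s$. As $\ell(a)=\ell(b)$, the lemma follows.
\end{proof}

\section{Cop-win powers and the size of the gap}

Theorem~\ref{thm:main} determines which powers of a graph can be cop-win at the same time.

\begin{corollary}
Let $S\subseteq\N$. There is a connected graph $G$ with $S=\{s\in\N : G^s\text{ is cop-win}\}$ if and only if $\N\setminus S$ is finite and $S$ is closed under taking multiples.
\end{corollary}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:necessary}. Conversely, apply Theorem~\ref{thm:main} to the function that equals $1$ on $S$ and $2$ elsewhere.
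\end{proof}

By counting the vertices in the construction, we obtain a polynomial gap.

\begin{corollary}\label{cor:gap}
For every $t\in\N$ there is $\gamma>0$ for which the following holds. There are connected graphs $G$ with an arbitrarily large number $n$ of vertices such that $c_s(G)\ge\gamma n^{1/4}$ if $s$ divides $t$, and $c_s(G)=1$ otherwise.
\end{corollary}
\begin{proof}
Let $k\ge2$. Put $f(s):=k$ if $s$ divides $t$, and $f(s):=1$ otherwise. This function satisfies (i) and (ii). In the construction of Section~\ref{sec:main}, the graph $H$ has $\Oof(tk^2)$ vertices, all of degree $3(k-1)$. So there are $\Oof(tk^4)$ small sets, and each of them is the support of at most $t^3$ ordinary vertices. Hence $k\le n=\Oof(t^4k^4)$.
\end{proof}

For $t=3$ we get graphs whose square is cop-win and whose cube has cop number $\Omega(n^{1/4})$. More generally, for each $s\ge2$, the choice $t=s+1$ gives $c_s(G)=1$ and $c_{s+1}(G)=\Omega(n^{1/4})$.

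\section{Conclusions}

We have characterised the sequences $c(G),c(G^2),c(G^3),\ldots$ of finite connected graphs. Apart from being eventually $1$, such a sequence is constrained only by divisibility of the exponents. In particular, a higher common speed can help the robber.

Two questions remain. The first is how large $c_3(G)$ can be for an $n$-vertex graph with $c_2(G)=1$. Corollary~\ref{cor:gap} gives $\Omega(n^{1/4})$, while Erde's bound for arbitrary connected graphs~\cite{E} gives $\Oof(n^{3/4}\log n)$. The second concerns sparse graphs. Our construction relies on the diagonal edges of strong products, and it does not decide whether \eqref{eq:conj} holds for planar graphs.

\end{document}
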